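\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\altTam}[2]{\operatorname{Tam}_{#1}(#2)}

\title[Linear intervals via words]{Linear intervals in the alt $\nu$-Tamari lattices via words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos and Chenevi\`ere proved that the number of linear intervals of a given length in an alt $\nu$-Tamari lattice depends only on the path $\nu$. We give a short proof that starts from the definitions. It encodes paths by words ordered letter by letter, and rests on the observation that two different words are never rearrangements of each other. The lattice property is obtained along the way.
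\end{abstract}

\maketitle

\section{Introduction}

Intervals in the Tamari lattice have been actively studied since Chapoton counted them in~\cite{Cha}. The simplest ones are the \emph{linear intervals}, those that are totally ordered. Chenevi\`ere~\cite{Che} found that the Tamari lattice and the Dyck lattice have equally many linear intervals of each length, and that this is true of a whole family of posets lying between the two. Ceballos and Chenevi\`ere~\cite{CC} extended this picture to an arbitrary lattice path~$\nu$. Their alt $\nu$-Tamari posets $\altTam{\nu}{\delta}$ depend on a vector $\delta$, and range from the $\nu$-Dyck lattice to the $\nu$-Tamari lattice of Pr\'eville-Ratelle and Viennot~\cite{PV}. They showed that these posets are lattices, and their main theorem~\cite[Theorem~6.1]{CC} states that the number of linear intervals of each length does not depend on~$\delta$.

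The alt $\nu$-Tamari lattices have since been realized geometrically~\cite{Ceb}, identified as framing lattices~\cite{BC}, and shown to share their rowmotion orbit structure~\cite{ABC}. La~\cite{La} has studied further families of lattices with equal numbers of linear intervals, obtained by local modifications of a distributive lattice. For arbitrary~$\nu$, the only proof of the main theorem that we know of is the original one. It embeds $\altTam{\nu}{\delta}$ in a larger lattice of the type considered in~\cite{PV}, passes to the tree model of~\cite{CPS}, and sorts the linear intervals into left and right intervals. Left intervals are easy to count. For right intervals, a tree is reconstructed from its reduced column vector by a flushing algorithm. Then $\delta$ is changed one unit at a time, and at each step a branch of the tree is rearranged so as to preserve that vector.

In this paper, we keep the division into left and right intervals, but we use neither trees, nor the larger lattice, nor an induction on $\delta$. We encode the elements of $\altTam{\nu}{\delta}$ by words subject to one condition. Right intervals then correspond to repeated letters. The multiplicities of the letters of a word describe a path above~$\nu$, and a look at the first position where two words differ shows that they give different paths. As there are as many words as paths, this map is a bijection. This argument (Lemma~\ref{lem:content}) replaces the most involved part of~\cite{CC}.

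The result, Theorem~\ref{thm:main}, says that for $\ell\ge2$ the number of linear intervals of length $\ell$ is the total number of subpaths $E^\ell N$ and $EN^\ell$ in the paths above~$\nu$. For instance, the seven paths above $\nu=ENEEN$ contain $EEN$ three times and $ENN$ once, so there are four linear intervals of length~$2$ for every~$\delta$.

Our proofs use no outside results, but several of the ideas have precedents. Componentwise descriptions of the order go back to the bracket vectors of Huang and Tamari~\cite{HT}, which were extended to $\nu$-Tamari lattices in~\cite{CPS} and to framing lattices in~\cite{BeC}. Our encoding is a compressed form of the right flushing bijection of~\cite{CPS,CC}, and our multiplicities are the entries of the reduced column vector of~\cite{CC}; see Remark~\ref{rem:trees}. The injectivity in Lemma~\ref{lem:content} is analogous to Postnikov's result that the trees in a triangulation of a root polytope have distinct degree vectors~\cite[Section~12]{Pos}.

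\section{The alt $\nu$-Tamari lattice}

\subsection{On $\nu$-paths}

We begin with the definitions from~\cite{CC}. All paths go from $(0,0)$ to $(m,n)$ by east steps $E$ and north steps $N$. For a path $\mu$, we write $\mu_i$ for its number of east steps at height $i$, and $N_i$ for its $i$-th north step, which ends at height~$i$. Fix a path $\nu$. We call $\mu$ a \emph{$\nu$-path} if it stays weakly above $\nu$, that is, if
\[
\mu_0+\dots+\mu_i\le\nu_0+\dots+\nu_i\qquad\text{for } 0\le i<n.
\]
Fix also an \emph{increment vector} $\delta=(\delta_1,\dots,\delta_n)$, which consists of integers with $0\le\delta_i\le\nu_i$.

The \emph{elevation} of a subpath is the sum of the weights of its steps, where $E$ has weight $-1$ and $N_i$ has weight $\delta_i$. In a $\nu$-path $\mu$, the \emph{excursion} of $N_i$ is the shortest subpath of elevation $0$ whose first step is $N_i$. It exists because $\delta_i\ge0$, the elevation drops by at most one at each step, and the subpath from $N_i$ to the end has elevation
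$\sum_{j\ge i}(\delta_j-\mu_j)\le\sum_{j\ge i}(\nu_j-\mu_j)\le0$.
For the same reasons, every nonempty proper prefix of an excursion has positive elevation.

\begin{definition}
Let $\mu$ be a $\nu$-path, and let $i<n$ satisfy $\mu_i>0$. Write $\mu=AEBC$, where $E$ is the last east step at height $i$ and $B$ is the excursion of $N_{i+1}$. The \emph{$\delta$-rotation} at height $i$ turns $\mu$ into the $\nu$-path $ABEC$. In the \emph{alt $\nu$-Tamari poset} $\altTam{\nu}{\delta}$, two $\nu$-paths satisfy $\mu\le\mu'$ if a sequence of $\delta$-rotations leads from $\mu$ to $\mu'$.
\end{definition}

\subsection{On $(\delta,\nu)$-words}

Let $I_n=\{1,\dots,m\}$. For $i=n,\dots,1$, obtain $I_{i-1}$ from $I_i$ by deleting its $\delta_i$ largest and its $\nu_i-\delta_i$ smallest elements. This gives nested intervals of integers, possibly empty,
\[
I_0\subseteq I_1\subseteq\dots\subseteq I_n,\qquad |I_i|=\nu_0+\dots+\nu_i.
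\]

\begin{definition}
A \emph{$(\delta,\nu)$-word}, or simply a \emph{word}, is a sequence $w=w_0\cdots w_{n-1}$ of letters $w_i\in I_i\cup\{0\}$ such that
\begin{equation}\label{eq:W}
i<j\ \text{ and }\ w_j\in I_i\quad\Longrightarrow\quad w_j\le w_i. \tag{W}
\end{equation}
Sequences are compared letter by letter: $u\le v$ means that $u_i\le v_i$ for all $i$.
\end{definition}

For any sequence $w$ of $n$ nonnegative integers, the set of letters \emph{available} at position $j$ is
\[
P_j(w)=\{0\}\cup\{t\in I_j:\ t\le w_i\text{ for all } i<j \text{ with } t\in I_i\}.
\]
Thus $w$ is a word if and only if $w_j\in P_j(w)$ for all $j$. Three facts follow directly from the definitions.
\begin{enumerate}
\item[(a)] The set $P_j(w)$ depends only on $w_0,\dots,w_{j-1}$, and $u\le v$ implies $P_j(u)\subseteq P_j(v)$.
\item[(b)] Let $i<j$ and $t\in I_i$. Then $t\in P_j(w)$ if and only if $t\in P_i(w)$ and $t\le\min(w_i,\dots,w_{j-1})$.
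\item[(c)] If $w$ is a word, $t\in I_i$ and $w_i<t$, then $t$ does not occur in $w$ at any position $j\ge i$.
\end{enumerate}

To associate a word with a $\nu$-path, we read the path from its start while updating a set of integers called the \emph{pile}. Initially the pile is $\{0\}\cup I_0$.
\begin{itemize}
\item An east step removes the largest element of the pile.
\item The step $N_{i+1}$ records the largest element of the pile as $w_i$, without removing it, and then adds the elements of $I_{i+1}\setminus I_i$ to the pile.
\end{itemize}
At the point $(x,i)$ the pile has $|I_i|-x+1\ge1$ elements, so $0$ is never removed. Table~\ref{tab:example} shows an example.

\begin{table}[htb]
\centering\small
\begin{tabular}{c|ccccccc}
$\mu$ & $ENEEN$ & $ENENE$ & $ENNEE$ & $NEEEN$ & $NEENE$ & $NENEE$ & $NNEEE$\\
$w$ & $00$ & $01$ & $03$ & $20$ & $21$ & $22$ & $23$\\
$\Phi_\delta(w)$ & $NNEEE$ & $NEENE$ & $NEEEN$ & $NENEE$ & $ENENE$ & $ENNEE$ & $ENEEN$
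\end{tabular}
\medskip
\caption{Paths and their words for $\nu=ENEEN$ and $\delta=(1,0)$, where $I_0=\{2\}$ and $I_1=I_2=\{1,2,3\}$. The last row shows the map of Section~\ref{sec:bijection}, with $(t_1,t_2,t_3)=(2,1,3)$.}
\label{tab:example}
\end{table}

\begin{lemma}\label{lem:encoding}
The map $\mu\mapsto w$ is a bijection from $\nu$-paths to words. The pile on arrival at height $i<n$ is $P_i(w)$, and
\begin{equation}\label{eq:row}
\mu_i=|\{t\in P_i(w):\ t>w_i\}|.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_0(w)=\{0\}\cup I_0$ and $P_{i+1}(w)=\{t\in P_i(w): t\le w_i\}\cup(I_{i+1}\setminus I_i)$. The pile obeys the same recursion, which proves the second sentence. Now build a $\nu$-path one height at a time. If it arrives at height $i<n$ at the point $(x,i)$, then the possible values of $\mu_i$ run from $0$ to $|I_i|-x=|P_i(w)|-1$. By~\eqref{eq:row}, they correspond bijectively to the choices of $w_i\in P_i(w)$. The last value $\mu_n$ is forced.
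\end{proof}

\begin{lemma}\label{lem:rotation}
The $\delta$-rotation at height $i$ replaces $w_i$ by the next larger element of $P_i(w)$, and changes no other letter.
\end{lemma}

\begin{proof}
Let the rotation turn $AEBC$ into $ABEC$, and let $t$ be the largest element of the pile after~$A$. In $AEBC$, the step $E$ removes $t$ and the next step records $w_i$. So $t$ is the successor of $w_i$ in $P_i(w)$, and in particular $t\in I_i$.

Call an integer \emph{high} if it exceeds $\max I_i$. Each north step $N_j$ of $B$ adds $\delta_j$ high elements to the pile, and the other elements it adds are smaller than $\min I_i$. In both paths, the pile has no high element when $B$ begins. The nonempty proper prefixes of $B$ have positive elevation. Hence, by induction along~$B$, the number of high elements in the pile equals the elevation of the part of $B$ already read, and every step of $B$ after the first removes or records a high element. These steps therefore act identically in the two paths, and no high element is left when $B$ ends.

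In $ABEC$, the first step of $B$ records $t$. When $B$ ends, $t$ is again the largest element of the pile, and $E$ removes it. So the piles after $AEB$ and $ABE$ are equal, and $C$ records the same letters in both paths.
\end{proof}

\begin{theorem}\label{thm:lattice}
The map $\mu\mapsto w$ is an isomorphism from $\altTam{\nu}{\delta}$ to the poset of words. This poset is a lattice, and its covering relations are the $\delta$-rotations.
\end{theorem}

\begin{proof}
A rotation increases the word by Lemma~\ref{lem:rotation}. Conversely, let $u<v$ be words that first differ at position $i$. Then $u_i<v_i$ and $v_i\in P_i(v)=P_i(u)$. By~\eqref{eq:row}, the path of $u$ can be rotated at height $i$, and by Lemma~\ref{lem:rotation} the resulting word $u'$ satisfies $u<u'\le v$. Repeating this step leads from $u$ to $v$, which proves the isomorphism.

Every covering relation is a rotation, since rotations generate the order. If $u'$ is the rotation of $u$ at height $i$, then a word between them agrees with $u$ outside position $i$ and has a letter of $P_i(u)$ at that position, so it is $u$ or $u'$. Finally, the letterwise maximum of two words satisfies~\eqref{eq:W}, and $0\cdots0$ is the least word. A finite poset with joins and a least element is a lattice.
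\end{proof}

From now on, we regard the elements of $\altTam{\nu}{\delta}$ as words.

\section{Left and right intervals}

A linear interval has \emph{length} $\ell$ if it has $\ell+1$ elements. We describe two kinds of linear intervals of positive length, and then show that there are no others.

\subsection{East steps and left intervals}

\begin{definition}
An interval $[u,v]$ is a \emph{left interval} if $u$ and $v$ differ in exactly one position.
\end{definition}

\begin{proposition}\label{prop:left}
Left intervals are linear. If $u$ is the word of the path $\mu$, then the number of left intervals of length $\ell\ge1$ with bottom element $u$ is $|\{i<n:\ \mu_i\ge\ell\}|$.
\end{proposition}

\begin{proof}
By (a), replacing $u_i$ by a larger letter $t$ gives a word if and only if $t\in P_i(u)$. By~\eqref{eq:row}, there are $\mu_i$ such letters. The resulting words form a chain, and the $\ell$-th smallest of them is the top of a left interval of length~$\ell$.
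\end{proof}

\subsection{Repeated letters and right intervals}

Let $c_t(v)$ be the number of occurrences of the letter $t$ in a word $v$. If $v_i>0$, let $v_i^-$ be the largest element of $P_i(v)$ that is smaller than $v_i$.

\begin{definition}
For $t\ge1$ and $0\le\ell\le c_t(v)$, let $v^{t,\ell}$ be the sequence obtained from $v$ by replacing $v_i$ with $v_i^-$ at the last $\ell$ positions $i$ where $v_i=t$. For $\ell\ge1$, we call $[v^{t,\ell},v]$ a \emph{right interval}.
\end{definition}

In Table~\ref{tab:example}, for instance, $v=22$ gives the right interval $01<21<22$.

\begin{proposition}\label{prop:right}
Each $v^{t,\ell}$ is a word, and $[v^{t,\ell},v]$ is linear of length $\ell$. The number of right intervals of length $\ell\ge1$ with top element $v$ is $|\{t\ge1:\ c_t(v)\ge\ell\}|$.
\end{proposition}

\begin{proof}
Put $u=v^{t,\ell}$. To check~\eqref{eq:W}, let $i<j$ and $u_j\in I_i$. Since $u_j\in P_j(v)$, fact (b) gives $u_j\in P_i(v)$ and $u_j\le v_i$. If position $i$ was not changed, we are done. Otherwise $v_i=t$, and $u_j\ne t$ because all later occurrences of $t$ were changed too. Hence $u_j\le v_i^-=u_i$.

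Now let $w\in[u,v]$. At each changed position $i$ we have $w_i\in P_i(w)\subseteq P_i(v)$, so $w_i$ is $t$ or $v_i^-$. By (c), once the second case occurs, it occurs at all later changed positions. So the interval is the chain $v^{t,\ell}<\dots<v^{t,1}<v$. The count follows because different letters $t$ change different positions.
\end{proof}

\subsection{The classification of linear intervals}

\begin{proposition}\label{prop:classification}
Every linear interval of positive length is a left interval or a right interval.
\end{proposition}

\begin{proof}
Let $[u,v]$ be linear, and suppose that $u$ and $v$ differ in at least two positions. Let $i<j$ be two such positions with no other between them. We claim that
\begin{equation}\label{eq:claim}
v_i=v_j,\qquad u_j=v_j^-,\qquad u_i=v_i^-.
\end{equation}
By (a), we have $u_i\in P_i(v)$ and $u_j\in P_j(v)$. Consider the sets
\[
X=\{x\in P_i(v):\ u_i\le x<v_i\},\qquad Y=\{y\in P_j(v):\ u_j<y\le v_j\},
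\]
which contain $u_i$ and $v_j$ respectively. For $x\in X\cup\{v_i\}$ and $y\in Y\cup\{u_j\}$, the sequence
\[
\langle x,y\rangle=v_0\cdots v_{i-1}\;x\;v_{i+1}\cdots v_{j-1}\;y\;u_{j+1}\cdots u_{n-1}
\]
lies between $u$ and $v$. It is a word unless $y\in I_i$ and $y>x$. Indeed, its letters up to position $i$ are available because $v$ is a word and $x\in P_i(v)$. At a position $k>i$ other than $j$, its letter equals $u_k$, which is available by (a). At position $j$ we have $y\in P_j(v)$, and $x$ is the only earlier letter that may differ from that of $v$.

In particular, $\langle v_i,u_j\rangle$ is a word, since $u_j\in P_j(v)$. It is incomparable with $\langle x,y\rangle$ whenever $x\in X$ and $y\in Y$. As $[u,v]$ is linear, none of the latter sequences is a word, and so
\begin{equation}\label{eq:XY}
y\in I_i\ \text{ and }\ y>x\qquad\text{for all } x\in X,\ y\in Y.
\end{equation}

Let $y\in Y$. By~\eqref{eq:XY} and (b), we have $y\in P_i(v)$ and $u_i<y\le v_i$. But~\eqref{eq:XY} also shows that $y\notin X$, so $y=v_i$. Thus $Y=\{v_i\}$, which gives the first two equalities in~\eqref{eq:claim}.

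Suppose that the third fails, so that some $x\in X$ satisfies $x>u_i$. Then $x$ and $v_i$ are nonzero, so both lie in $I_i$. Fact (b) applied to $v_j=v_i$ gives $x<v_j\le\min(v_i,\dots,v_{j-1})$, and then (b) applied to $x$ gives $x\in P_j(v)$. Hence $x\le v_j^-=u_j<v_i$. Since $I_i$ is an interval of integers, it contains $u_j$. Now~\eqref{eq:W} gives $u_j\le u_i<x$, a contradiction. This proves~\eqref{eq:claim}.

It follows that $v$ has the same letter $t\ge1$ at all the positions $k$ where it differs from $u$, and that $u_k=v_k^-$ at each of them. By (c), the letter $t$ does not occur in $u$ from the first of these positions on. So they are the last occurrences of $t$ in $v$, and $[u,v]$ is a right interval.
\end{proof}

\begin{remark}\label{rem:paths}
Our terminology agrees with that of~\cite{CC}. Along a left interval all rotations take place at the same height, so on paths it has the form $[AE^\ell BC,\,ABE^\ell C]$ for an excursion $B$. Along a right interval all rotations move the same east step, the one that removes $t$ from the pile. So it has the form $[AEB_1\cdots B_\ell C,\,AB_1\cdots B_\ell EC]$ for excursions $B_1,\dots,B_\ell$.
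\end{remark}

\section{A bijection and the number of linear intervals}\label{sec:bijection}

We can now state the theorem of Ceballos and Chenevi\`ere in an explicit form. For a string $S$ of steps, let $a_\nu(S)$ be the number of occurrences of $S$ as consecutive steps of a $\nu$-path, summed over all $\nu$-paths.

\begin{theorem}\label{thm:main}
For every path $\nu$ and every increment vector $\delta$, the number of linear intervals of length~$\ell$ in $\altTam{\nu}{\delta}$ is
\[
\begin{cases}
\text{the number of $\nu$-paths} & \text{if } \ell=0,\\
a_\nu(EN) & \text{if } \ell=1,\\
a_\nu(E^\ell N)+a_\nu(EN^\ell) & \text{if } \ell\ge2.
\end{cases}
\]
In particular, this number does not depend on $\delta$.
\end{theorem}

It remains to understand the multiplicities $c_t$. List the letters $1,\dots,m$ as $t_1,\dots,t_m$, starting with those in $I_0$, then those in $I_1\setminus I_0$, and so on. With a word $w$ we associate the path
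\[
\Phi_\delta(w)=N^{c_0(w)}\,EN^{c_{t_1}(w)}\,EN^{c_{t_2}(w)}\cdots EN^{c_{t_m}(w)},
\]
which has $m$ east steps and $n$ north steps. An example is given in the last row of Table~\ref{tab:example}.

\begin{lemma}\label{lem:content}
The map $\Phi_\delta$ is a bijection from words to $\nu$-paths.
\end{lemma}

\begin{proof}
For $i<n$, the letters $w_0,\dots,w_i$ lie in $\{0\}\cup I_i=\{0,t_1,\dots,t_{|I_i|}\}$. So at least $i+1$ north steps of $\Phi_\delta(w)$ have abscissa at most $|I_i|=\nu_0+\dots+\nu_i$. This says that $\Phi_\delta(w)$ is a $\nu$-path.

Let $u$ and $v$ be distinct words that first differ at position $i$, say with $u_i<v_i=t$. Then $t\in I_i$, so by (c) the letter $t$ does not occur in $u$ from position $i$ on. Hence $c_t(u)<c_t(v)$, and $\Phi_\delta$ is injective. By Lemma~\ref{lem:encoding} there are as many words as $\nu$-paths, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
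Intervals of length $0$ are single elements, so let $\ell\ge1$. By Proposition~\ref{prop:left}, the left intervals of length $\ell$ whose bottom element is the word of $\mu$ are counted by the occurrences of $E^\ell N$ in $\mu$. Their total number is $a_\nu(E^\ell N)$. By Proposition~\ref{prop:right}, the right intervals of length $\ell$ with top element $v$ are counted by the occurrences of $EN^\ell$ in $\Phi_\delta(v)$. By Lemma~\ref{lem:content}, their total number is $a_\nu(EN^\ell)$.

There are no other linear intervals of length $\ell$, by Proposition~\ref{prop:classification}. The two ends of a right interval of length $\ell$ differ in exactly $\ell$ positions. So every right interval of length $1$ is a left interval, and no longer one is. The formula follows.
\end{proof}

\begin{remark}
The proof also gives the refinements in~\cite[Propositions~6.4 and~6.6]{CC}. Let $\delta$ and $\delta'$ be two increment vectors. The identity map on $\nu$-paths preserves the number of left intervals of each length with a given bottom element. The bijection $\Phi_{\delta'}^{-1}\circ\Phi_\delta$ preserves the number of right intervals of each length with a given top element. Matching the intervals that correspond to the same occurrence of $E^\ell N$, or of $EN^\ell$, gives length-preserving bijections between the left intervals, and between the right intervals, of $\altTam{\nu}{\delta}$ and $\altTam{\nu}{\delta'}$.
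\end{remark}

\begin{remark}\label{rem:trees}
The following dictionary with the $(\delta,\nu)$-trees of~\cite{CC} is not needed in the proofs. The interval $I_i$ consists of the abscissas of the relevant points at height $i$. The letter $w_i$ is the abscissa of the leftmost node of the tree at height $i$ if that node is relevant, and is $0$ otherwise. The numbers $c_1(w),\dots,c_m(w)$ form the reduced column vector, up to order. Thus Lemma~\ref{lem:content} reproves the characterization of reduced column vectors in~\cite[Section~5.3]{CC}, directly for each~$\delta$.
\end{remark}

\end{document}
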